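\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsfonts,amssymb,hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Twisted convolution on lattices]{Hardy's theorem for twisted convolution\\ on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Weyl transform $W(c)=\sum c_\gamma W(\gamma)$ of a sequence $c$ on a lattice in $\C^n$. We show that $W(c)$ is injective whenever $c\neq0$ is dominated by a sufficiently narrow Gaussian. This extends Linnell's theorem on time-frequency shifts from finite sums to series, and it gives finite Gabor systems with an arbitrary window a lower Riesz bound of optimal order. For $n=1$ we find the critical Gaussian of every lattice and all the extremal sequences. It follows that Hardy's theorem for the short-time Fourier transform holds, with the same constant, when the decay is assumed only on a lattice of density greater than one.
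\end{abstract}

\maketitle

\section{Introduction}\label{Sec-intro}

In this article we study the operators
$$W(c)=\sum_{\gamma\in\Gamma}c_\gamma W(\gamma),\qquad c\in\ell^1(\Gamma),$$
on $L^2(\R^n)$. Here $\Gamma$ is a lattice of full rank in $\C^n$, and
$$W(x+iu)\phi(\xi)=e^{2\pi i(x\cdot\xi+\frac12x\cdot u)}\phi(\xi+u)$$
is the Schr\"odinger representation $\pi_\lambda$ with $\lambda=2\pi$. Thus $W(c)$ is the Weyl transform of a measure carried by $\Gamma$.

In \cite{GT} Garg and Thangavelu have identified the bounded convolution operators on twisted Fock spaces with Weyl multipliers. They have also derived an uncertainty principle for these operators from Hardy's theorem for the Weyl transform \cite[Theorem 2.9.5]{Th}. That theorem prevents a function with Gaussian decay from having too small a Weyl transform, smallness being measured against the Hermite semigroup. Our aim is to find the corresponding theorem on lattices. A nonzero $W(c)$ is never compact, and the natural form of smallness is that it annihilates some function.

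This ties the question to the linear independence of time-frequency shifts. Heil, Ramanathan and Topiwala \cite{HRT} conjectured that a nontrivial finite combination of the operators $W(z)$ is always injective. The conjecture has recently been disproved \cite{FPVV}, but for points of a lattice it is a theorem of Linnell \cite{Li}; see \cite{DG} for another proof. The finiteness of the sum is essential in those proofs, and redundant Gabor frames supply many infinite relations $\sum c_\gamma W(\gamma)g=0$. We ask how fast the coefficients of such a relation can decay.

\begin{thm}\label{thm:hardy}
Let $Q$ be a positive definite real quadratic form on $\C^n$ such that $\sum_{\gamma\in\Gamma\setminus\{0\}}e^{-Q(\gamma)}<1$. If $c\neq0$ and $|c_\gamma|\le Ce^{-Q(\gamma)}$, then $W(c)$ is injective on $L^2(\R^n)$.

On the other hand, unless all the $W(\gamma)$ commute, there are $a>0$ and $c\neq0$ with $|c_\gamma|\le e^{-a|\gamma|^2}$ for which $W(c)$ is not injective.
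\end{thm}

The hypothesis holds for $Q(\gamma)=a|\gamma|^2$ when $a$ is large, so Linnell's theorem is a special case. The proof is quantitative. Gr\"ochenig \cite{Gr} has shown that, for a redundant Gabor frame with a well localised window, the lower Riesz bounds of the finite sections tend to zero faster than any power. Estimates from below have been given for special windows, see \cite{CL} and, for the Gaussian, \cite{LD}. The next result needs no assumption on the window.

\begin{thm}\label{thm:riesz}
For every $g\in L^2(\R^n)$ with $\|g\|_2=1$ there is a constant $C=C(g,\Gamma)$ such that
$$\Big\|\sum_{|\gamma|\le R}c_\gamma W(\gamma)g\Big\|_2\ge e^{-CR^2}\sum_{|\gamma|\le R}|c_\gamma|$$
for all $R\ge1$ and all coefficients $c_\gamma$. If $\{W(\gamma)g\}$ has Bessel bound $K$, we can take $C=C(\Gamma)K$. Unless all the $W(\gamma)$ commute, there is a window for which $R^2$ cannot be replaced by $o(R^2)$.
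\end{thm}

For $n=1$ we obtain a complete analogue of Hardy's theorem, with the exact constant and the case of equality. Let $\Gamma=\Z\gamma_1+\Z\gamma_2$ have covolume $v$, and consider the condition
\begin{equation}\label{decay}
|c_\gamma|\le Ce^{-\frac\pi2\beta|\gamma|^2},\qquad\beta>0.
\end{equation}
The extremal sequences will have the form
\begin{equation}\label{extremal}
c_\gamma=a\,(-1)^{jm_1m_2}\,e^{i\langle x,\gamma\rangle}\,e^{-\frac\pi2\beta|\gamma|^2},\qquad\gamma=m_1\gamma_1+m_2\gamma_2,
\end{equation}
where $a\in\C$, $j\in\Z$, $x\in\R^2$ and $\langle\cdot,\cdot\rangle$ is the real inner product.

\begin{thm}\label{thm:plane}
Let $n=1$, $v\notin\Z$ and
$$\beta_\ast=\frac{1-\dist(v,\Z)}{v}.$$
Suppose that $c\neq0$ satisfies \eqref{decay}.
\begin{enumerate}
\item If $\beta>\beta_\ast$, then $W(c)$ is injective.
\item If $\beta=\beta_\ast$, then $W(c)$ fails to be injective if and only if $c$ has the form \eqref{extremal} with $|v-j|=1-\dist(v,\Z)$.
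\end{enumerate}
\end{thm}

For $v\le1/2$ the extremal relation goes back to Perelomov \cite{Pe}, and in the language of lattice Hamiltonians it is the flat band of Kapit and Mueller \cite{KM}. For periodic Hamiltonians it is known that finite range excludes flat Chern bands \cite{CMST}, and that the Chern number bounds the mean hopping range of a spectrally flattened Hamiltonian from below \cite{JGQ}. In Theorem \ref{thm:plane} the covolume may be irrational, and zero is not assumed to be isolated in the spectrum.

Gr\"ochenig and Zimmermann \cite{GZ} have proved that the short-time Fourier transform $(g,W(z)h)$ cannot decay faster than $e^{-\pi|z|^2/2}$ without vanishing. We show that it is enough to test the decay on a lattice. A discrete Hardy theorem for the ordinary Fourier transform, of a different nature, can be found in \cite{Ly}.

\begin{cor}\label{cor:stft}
Let $\Gamma\subset\C$ have covolume $v<1$, let $g,h\in L^2(\R)$, and suppose that $c_\gamma=(g,W(\gamma)h)$ satisfies \eqref{decay}. If $\beta>1$, then $c=0$. If $\beta=1$, then $c$ has the form \eqref{extremal} with $j=0$, or possibly with $j=1$ when $v=1/2$.
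\end{cor}

The restriction $v<1$ is needed, since orthonormal Gabor systems exist for $v\ge1$.

All the proofs move $c$ into the complex domain and use the convexity of a determinant. Theorems \ref{thm:hardy} and \ref{thm:riesz} then follow quickly. For Theorem \ref{thm:plane} we show that the same convex function controls the Dirichlet energy of the kernel projection, and this energy has a topological lower bound. We do not determine the critical Gaussian when $n\ge2$.

The plan of the article is as follows. Section \ref{Sec-prelim} sets up the algebra of twisted convolutions. Section \ref{Sec-det} contains the determinant estimate and the positive parts of Theorems \ref{thm:hardy} and \ref{thm:riesz}. Projections of finite energy are studied in Section \ref{Sec-energy}. In Section \ref{Sec-UP} we prove Theorem \ref{thm:plane}, Corollary \ref{cor:stft} and the statements about sharpness.

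\section{Preliminaries}\label{Sec-prelim}

\subsection{Twisted convolution on a lattice}
Put $\omega(z,w)=\Im(z\cdot\bar w)$, so that $W(z)W(w)=e^{\pi i\omega(z,w)}W(z+w)$. On $\ell^2(\Gamma)$, with its standard basis $(e_\mu)$, let $U_\gamma e_\mu=e^{\pi i\omega(\gamma,\mu)}e_{\gamma+\mu}$. The operator $A_c=\sum c_\gamma U_\gamma$ is the twisted convolution
\begin{equation}\label{matrix}
(A_c\xi)_\mu=\sum_{\nu\in\Gamma}c_{\mu-\nu}\,e^{\pi i\omega(\mu,\nu)}\,\xi_\nu.
\end{equation}
The $U_\gamma$ generate a von Neumann algebra $\M$ with the faithful normal trace $\tau(X)=(Xe_0,e_0)$. We call $\widehat X=Xe_0$ the sequence of Fourier coefficients of $X$. The completion of $\M$ in the norm $\|X\|_2=\tau(X^\ast X)^{1/2}=\|\widehat X\|_2$ is identified with $\ell^2(\Gamma)$, and $\M$ acts on it from both sides. The unit ball of $\M$ is complete in this norm. Recall also that $X^\ast X$ and $XX^\ast$ have the same distribution with respect to $\tau$.

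For $x\in\R^{2n}$, conjugation by the multiplication operator $e^{i\langle x,\cdot\rangle}$ gives an automorphism $\alpha_x$ with $\alpha_x(U_\gamma)=e^{i\langle x,\gamma\rangle}U_\gamma$. It preserves $\tau$ and is periodic in $x$. Comparing Fourier coefficients, we see that
\begin{equation}\label{ergodic}
\text{the mean of $\alpha_x(X)$ over a period cell equals $\tau(X)I$.}
\end{equation}

\begin{lem}\label{lem:rep}
The map $U_\gamma\mapsto W(\gamma)$ extends to a faithful normal representation $W$ of $\M$ on $L^2(\R^n)$. In particular, $W(c)$ is injective if and only if $A_c$ is.
\end{lem}

\begin{proof}
For $h\in L^2(\R^n)$ let $C_hg=\big((g,W(\gamma)h)\big)_{\gamma\in\Gamma}$. A direct calculation gives $C_hW(\gamma)=U_\gamma C_h$. Let $\phi_0(\xi)=2^{n/4}e^{-\pi|\xi|^2}$ and let $D$ be a fundamental domain for $\Gamma$. By Moyal's identity, $g\mapsto(C_{W(z)\phi_0}g)_{z\in D}$ is an isometry into $L^2(D;\ell^2(\Gamma))$. Hence $W|_\Gamma$ is contained in a multiple of $U$, and the normal extension exists. Conjugation by the operators $W(z)$ implements the $\alpha_x$, so the kernel of the extension is invariant under them. If it were nonzero, it would contain $I$ by \eqref{ergodic}.
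\end{proof}

\subsection{The rank of a sequence}
Let $N_c\in\M$ be the projection onto $\ker A_c$. We define the \emph{rank} of $c$ by $r(c)=1-\tau(N_c)$. Thus $r(c)>0$ when $c\neq0$, and $W(c)$ is injective exactly when $r(c)=1$. The next lemma is a form of Rieffel's computation of the coupling constant \cite{Ri2}.

\begin{lem}\label{lem:rank}
If $g,h\in L^2(\R^n)$ and $c=C_hg\in\ell^1(\Gamma)$, then $r(c)\le|D|$.
\end{lem}

\begin{proof}
On its maximal domain $C_h$ is a closed operator into $\ell^2(\Gamma)$. We regard it as densely defined in the closure of that domain. The partial isometry $J$ in its polar decomposition satisfies $JW(\gamma)=U_\gamma J$. The range of $J$ is closed, invariant under $\M$, and contains $c=A_ce_0$. It therefore contains
$$(I-N_c)e_0=\lim_{\epsilon\to0}(A_c^\ast A_c+\epsilon^2)^{-1}A_c^\ast A_ce_0.$$
Consequently $f=J^\ast e_0$ has $\|f\|_2^2\ge r(c)$. As $W(\gamma)f=J^\ast e_\gamma$, we have $\|C_f\phi\|_2\le\|\phi\|_2$ for all $\phi$. Moyal's identity now gives $\|f\|_2^2=\int_D\|C_fW(-z)\phi_0\|_2^2\,dz\le|D|$.
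\end{proof}

For $n=1$ the covolume matters only up to sign and modulo integers. We order the basis so that $\omega(\gamma_1,\gamma_2)=v$.

\begin{lem}\label{lem:change}
Let $j\neq v$ be an integer. Let $Tz=tz$ or $Tz=t\bar z$, with $t>0$, be chosen so that $\omega(T\gamma_1,T\gamma_2)=v-j$. Then the sequence $c'_{T\gamma}=(-1)^{jm_1m_2}c_\gamma$ on $T\Gamma$ has the same rank as $c$. The lattice $T\Gamma$ has covolume $v'=|v-j|$, and \eqref{decay} becomes the same condition with $\beta'=\beta v/v'$.
\end{lem}

\begin{proof}
Put $\chi(\gamma)=(-1)^{jm_1m_2}$. Then $\chi(\gamma+\mu)e^{\pi i\omega(\gamma,\mu)}=\chi(\gamma)\chi(\mu)e^{\pi i\omega(T\gamma,T\mu)}$. So the unitary $e_\mu\mapsto\chi(\mu)e_{T\mu}$ carries $U_\gamma$ to $\chi(\gamma)U_{T\gamma}$ and preserves $e_0$. Finally $t^2=v'/v$.
\end{proof}

\subsection{Energy and Chern number}
Let $\delta_1,\dots,\delta_{2n}$ be the derivations that generate $\alpha_x$. The \emph{energy} of $X\in\M$ is
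$$\E(X)=\sum_l\|\delta_lX\|_2^2=\sum_\gamma|\gamma|^2|\widehat X(\gamma)|^2\in[0,\infty].$$
It is lower semicontinuous for $\|\cdot\|_2$, and $\|X-\alpha_xX\|_2^2\le|x|^2\E(X)$. A bounded sequence of bounded energy has a subsequence that converges in $\|\cdot\|_2$. We call $X$ \emph{smooth} if $\widehat X$ is rapidly decreasing. Smooth elements form an algebra which is stable under holomorphic functional calculus.

When $n=1$, the $U_\gamma$ generate the rotation algebra with parameter $v$. We use the following standard result on its $K$-theory, see \cite{Co,PV,Ri1} and, for arbitrary $v$, \cite{El}.

\begin{thm}\label{thm:K}
Let $n=1$. For every smooth projection $F$ the Chern number
$$k(F)=\frac{2\pi}{iv}\,\tau\big(F(\delta_1F\,\delta_2F-\delta_2F\,\delta_1F)\big)$$
is an integer, and $\tau(F)-\sigma k(F)v\in\Z$. Here $\sigma=\pm1$ is a sign which does not depend on $F$.
\end{thm}

\section{Determinants and linear independence}\label{Sec-det}

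\subsection{A convex function}
Let $c$ be dominated by some Gaussian. Then $A(y)=\sum c_\gamma e^{\langle y,\gamma\rangle}U_\gamma$, $y\in\R^{2n}$, extends to an entire function with $A(y+ix)=\alpha_x(A(y))$. For $s\in\R$ we write $\epsilon=e^s$ and $A=A(y)$, and we put
$$B=(A^\ast A+\epsilon^2)^{-1},\quad\widetilde B=(AA^\ast+\epsilon^2)^{-1},\quad X(y,s)=\epsilon^2B,\quad Y(y,s)=\epsilon^2\widetilde B,$$
$$L(y,s)=\tfrac12\,\tau\big(\log(A^\ast A+\epsilon^2)\big).$$
The first assertion below is a case of Brown's subharmonicity theorem \cite{Br}. The second will be needed only in Section \ref{Sec-UP}.

\begin{lem}\label{lem:convex}
The function $L$ is convex in $y$, and $\E(X)+\E(Y)\le\Delta_yL$.
\end{lem}

\begin{proof}
Fix a unit vector $\theta\in\R^{2n}$ and consider $A=A(y+w\theta)$, $w\in\C$, with $A'=dA/dw$. We have $\partial_w\tau(\log(A^\ast A+\epsilon^2))=\tau(BA^\ast A')$ and $I-ABA^\ast=\epsilon^2\widetilde B$. Hence
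$$\partial_{\bar w}\partial_w\,\tau\big(\log(A^\ast A+\epsilon^2)\big)=\tau\big(BA'^\ast(I-ABA^\ast)A'\big)=\|Z\|_2^2,\qquad Z=\epsilon\widetilde B^{1/2}A'B^{1/2}.$$
The function being differentiated does not depend on $\Im w$. Therefore $\partial_\theta^2L=2\|Z\|_2^2\ge0$.

Now work in $M_2(\M)$ with the unnormalised trace, and take the columns $T=\binom{\epsilon}{A}$ and $S=\binom{-A^\ast}{\epsilon}$. The isometries $TB^{1/2}$ and $S\widetilde B^{1/2}$ have complementary range projections $E$ and $I-E$. The diagonal entries of $E$ are $X$ and $I-Y$. Let $\delta$ be the derivation in the direction $\theta$, so that $\delta A=iA'$. Differentiating $ET=T$ gives $S^\ast(\delta E)T=S^\ast\delta T=i\epsilon A'$. Since $\delta E$ is selfadjoint and off-diagonal with respect to $E$,
$$\|\delta X\|_2^2+\|\delta Y\|_2^2\le\|\delta E\|_2^2=2\|(I-E)(\delta E)E\|_2^2=2\|Z\|_2^2=\partial_\theta^2L.$$
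It remains to sum over an orthonormal basis.
\end{proof}

As $s\to-\infty$, $L(y,s)$ decreases to $L(y)=\tau(\log|A(y)|)\in[-\infty,\infty)$, the logarithm of the Fuglede--Kadison determinant. This function is convex too.

\subsection{The dominant term}
We now choose $y$ so that one term of $A(y)$ outweighs all the others. This combines Herman's complexification method \cite{He} with the maximal term of Wiman and Valiron.

\begin{prop}\label{prop:det}
Let $Q$ and $c$ be as in the first part of Theorem \ref{thm:hardy}, and let $q=\sum_{\gamma\neq0}e^{-Q(\gamma)}$. For $0<t<1$ let $E_t$ be the spectral projection of $|A_c|$ for the interval $[0,t\|c\|_1]$. Then there is $\gamma_0$ with $c_{\gamma_0}\neq0$ such that
$$\tau(E_t)\log\frac1t\le2Q(\gamma_0)+\log\frac{16}{(1-q)^2},\qquad0<t<1.$$
\end{prop}

\begin{proof}
Let $m=\sup|c_\gamma|e^{Q(\gamma)}$. Choose $\gamma_0$ with $|c_{\gamma_0}|e^{Q(\gamma_0)}\ge\frac12(1+q)m$ and put $y=\nabla Q(\gamma_0)$. Then
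$$\langle y,\gamma\rangle-Q(\gamma)=Q(\gamma_0)-Q(\gamma-\gamma_0),\qquad\langle2y,\gamma\rangle-Q(\gamma)=4Q(\gamma_0)-Q(\gamma-2\gamma_0).$$
By the first identity, the coefficient of $U_{\gamma_0}$ in $A(y)$ has modulus at least $\frac12(1+q)me^{Q(\gamma_0)}$. The moduli of the other coefficients add up to at most $qme^{Q(\gamma_0)}$. Hence $|A(y)|\ge\frac12(1-q)me^{Q(\gamma_0)}I$. By the second identity, $\|A(2y)\|\le2me^{4Q(\gamma_0)}$. Using convexity and $\|c\|_1\le2m$ we get
$$L(0)\ge2L(y)-L(2y)\ge\log\|c\|_1-2Q(\gamma_0)-\log\frac{16}{(1-q)^2}.$$
On the other hand $\|A_c\|\le\|c\|_1$, and so $L(0)\le\log\|c\|_1+\tau(E_t)\log t$.
\end{proof}

\begin{proof}[\bf Proof of the positive parts of Theorems \ref{thm:hardy} and \ref{thm:riesz}]
Letting $t\to0$ in Proposition \ref{prop:det} gives $N_c=0$. So $W(c)$ is injective by Lemma \ref{lem:rep}.

For Theorem \ref{thm:riesz}, fix $Q(\gamma)=a|\gamma|^2$ with $q<1$. If $c\neq0$ is supported in $|\gamma|\le R$, the proposition gives $\tau(E_t)\log(1/t)\le C(\Gamma)R^2$. There is $\kappa>0$ such that $\|W(E)g\|_2^2\le3/4$ for all projections with $\tau(E)\le\kappa$. Indeed, projections whose traces tend to zero converge strongly to zero, and $W$ is normal. With $t=\exp(-C(\Gamma)R^2/\kappa)$ we obtain
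$$\|W(c)g\|_2=\|W(|A_c|)g\|_2\ge t\|c\|_1\|W(I-E_t)g\|_2\ge\tfrac12\,t\|c\|_1.$$
If $K$ is a Bessel bound, then $K\ge1$ and $\|W(E)g\|_2^2\le K\tau(E)$, so we may take $\kappa=3/(4K)$.
\end{proof}

\begin{rem}
By \cite{GT}, the convolution operator $S_\varphi$ on the twisted Fock space with Weyl multiplier $M$ is unitarily equivalent to $T\mapsto TM$ on Hilbert--Schmidt operators. Theorem \ref{thm:hardy} applies to both $W(c)$ and $W(c)^\ast$. So for $M=W(c)$ as in that theorem, $S_\varphi$ is injective and has dense range.
\end{rem}

\section{Projections of finite energy}\label{Sec-energy}

From now on $n=1$. The kernel projections that we meet need not be smooth, so we must extend Theorem \ref{thm:K} to projections of finite energy. Integrality of the Chern number under a Sobolev condition is known from \cite{BES}. We also need the relation with the trace and a stability estimate. We obtain both by adapting the mollification argument of Schoen and Uhlenbeck \cite{SU}.

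\subsection{Mollification}
Let $\phi\ge0$ be a smooth function of integral one supported in the unit disc, and let $\phi_\rho(x)=\rho^{-2}\phi(x/\rho)$. We take $\rho$ so small that the disc of radius $\rho$ lies in a period cell of $\alpha$. For selfadjoint $X\in\M$ define the smooth element $X_\rho=\int\phi_\rho(x)\alpha_x(X)\,dx$, and let
$$V_\rho(X)=(X^2)_\rho-(X_\rho)^2=\frac12\iint\phi_\rho(x)\phi_\rho(x+h)\,\alpha_x\big((X-\alpha_hX)^2\big)\,dx\,dh.$$
Note that $0\le V_\rho(X+X')\le2V_\rho(X)+2V_\rho(X')$.

\begin{lem}\label{lem:moll}
There is a constant $C_0$, depending only on $\Gamma$ and $\phi$, such that
$$\|X_\rho\|\le C_0\rho^{-2}\tau(|X|),\qquad\|V_\rho(X)\|\le C_0\E(X),\qquad\tau(V_\rho(X))\le2\rho^2\E(X).$$
If $\E(X)<\infty$, then $\|V_\rho(X)\|\to0$ as $\rho\to0$.
\end{lem}

\begin{proof}
Let $X'\ge0$ and let $w\ge0$ be supported in a period cell. By \eqref{ergodic},
$$\int w(x)\alpha_x(X')\,dx\le C\|w\|_\infty\tau(X')I.$$
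Taking $X'=|X|$ gives the first estimate. For the second take $X'=(X-\alpha_hX)^2$. Its trace is at most $4\rho^2\E(X)$ when $|h|\le2\rho$, and $\|w\|_\infty\le C\rho^{-4}$; now integrate over $|h|\le2\rho$. The third estimate follows from the same bound on the trace. The last assertion is clear for a finite Fourier sum. In general we split $X$ into such a sum and a remainder of small energy.
\end{proof}

For $0\le X\le I$ we have
\begin{equation}\label{defect}
X_\rho-(X_\rho)^2=(X-X^2)_\rho+V_\rho(X).
\end{equation}
Suppose that this operator has norm at most $3/16$. Then the spectrum of $X_\rho$ misses $(\frac14,\frac34)$, and $F_\rho(X)=1_{[1/2,1]}(X_\rho)$ is a smooth projection with
\begin{equation}\label{near}
|X_\rho-F_\rho(X)|\le2\big(X_\rho-(X_\rho)^2\big).
\end{equation}
On an interval of such $\rho$ the projection $F_\rho(X)$ is norm continuous, and so its trace is constant.

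\subsection{Quantisation of the trace}
Write $\partial_\pm=\delta_1\pm i\delta_2$. For smooth projections the identity \eqref{bogo} below is the Belavin--Polyakov bound of \cite{DKL}.

\begin{prop}\label{prop:quant}
To each projection $N$ of finite energy there corresponds an integer $k(N)$ such that $\tau(N)-\sigma k(N)v\in\Z$ and, for both signs,
\begin{equation}\label{bogo}
\E(N)=\pm\frac v\pi\,k(N)+2\,\|(I-N)(\partial_\pm N)N\|_2^2.
\end{equation}
In particular $\E(N)\ge v|k(N)|/\pi$, and every projection other than $0$ and $I$ has energy at least $v/\pi$.
\end{prop}

\begin{proof}
Let $F$ be a smooth projection and $Z_l=(I-F)(\delta_lF)F$. Then $\|\delta_lF\|_2^2=2\|Z_l\|_2^2$ and $\tau(Z_1^\ast Z_2)=\tau(F\,\delta_1F\,\delta_2F)$. Expanding $\|Z_1\pm iZ_2\|_2^2$ gives \eqref{bogo} for $F$.

By Lemma \ref{lem:moll}, \eqref{defect} and \eqref{near}, $F_\rho=F_\rho(N)$ is defined for small $\rho$, and $\|F_\rho-N_\rho\|\to0$. Hence $F_\rho\to N$ in $\|\cdot\|_2$, and the constant $\tau(F_\rho)$ equals $\tau(N)$. Moreover
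$$\delta_lF_\rho=\frac1{2\pi i}\oint_{|w-1|=1/2}(w-N_\rho)^{-1}(\delta_lN_\rho)(w-N_\rho)^{-1}\,dw.$$
Replacing $N_\rho$ by $F_\rho$ in the two resolvents changes the integral by $o(1)$ in $\|\cdot\|_2$. After this replacement the integral is the off-diagonal part of $\delta_lN_\rho$ with respect to $F_\rho$, whose norm is at most $\|\delta_lN\|_2$. So $\limsup\E(F_\rho)\le\E(N)$, and consequently $\delta_lF_\rho\to\delta_lN$ in $\|\cdot\|_2$. The integers $k(F_\rho)$ therefore converge, and both assertions pass to the limit.
\end{proof}

The next lemma is used only for the case of equality.

\begin{lem}\label{lem:stable}
Let $0\le X_j\le I$ converge in $\|\cdot\|_2$ to a projection $N$ of finite energy. Assume that $d_j=\tau(X_j-X_j^2)>0$ and $\limsup\E(X_j-N)<1/(64C_0)$. Then for large $j$,
$$|\tau(X_j)-\tau(N)|\le\big(2+32C_0\E(X_j)\big)\,d_j.$$
\end{lem}

\begin{proof}
Fix $\rho_\ast$ such that $\|V_\rho(N)\|\le1/64$ for all $\rho\le\rho_\ast$. For large $j$ we then have $\|V_\rho(X_j)\|\le1/16$ for the same $\rho$. Put $\rho_j^2=8C_0d_j$, which tends to zero. By \eqref{defect} and Lemma \ref{lem:moll}, $F_\rho(X_j)$ is defined for $\rho_j\le\rho\le\rho_\ast$, and it has constant trace there. Since $\|(X_j-N)_{\rho_\ast}\|\to0$, this trace equals $\tau(F_{\rho_\ast}(N))=\tau(N)$ for large $j$. Taking the trace in \eqref{near} at $\rho=\rho_j$ gives $|\tau(X_j)-\tau(N)|\le2d_j+4\rho_j^2\E(X_j)$.
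\end{proof}

\section{The uncertainty principle}\label{Sec-UP}

The remaining results follow from a sharp relation between the rank of a sequence and its decay.

\begin{thm}\label{thm:main}
Let $c\neq0$ satisfy \eqref{decay} on a lattice $\Gamma\subset\C$ of covolume $v$, and let $r=r(c)$.
\begin{enumerate}
\item There is an integer $k$ with $r-kv\in\Z$ and $\beta v|k|\le r$. In particular, $r<1$ implies $\beta v\le r$.
\item If $\beta v=r<1$, then $c$ has the form \eqref{extremal} with $|v-j|=\beta v$.
\item If $c$ has the form \eqref{extremal} with $|v-j|=\beta v<1$, then $r=\beta v$.
\end{enumerate}
\end{thm}

\subsection{The inequality}
We keep the notation of Section \ref{Sec-det}. Let $N(y)$ and $N'(y)$ be the kernel projections of $A(y)$ and $A(y)^\ast$. As $s\to-\infty$, the operators $X(y,s)$ and $Y(y,s)$ decrease to $N(y)$ and $N'(y)$. Since $\partial_sL=\tau(X)$, we get $L(y,s)/|s|\to-\tau(N(y))$. The limit is a bounded convex function on $\R^2$, and hence a constant. Thus
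$$\tau(N(y))=\tau(N'(y))=1-r\qquad\text{for all }y.$$
Define $\Phi(y,s)=L(y,s)-(1-r)s$. This function is convex in $y$, and
\begin{equation}\label{ds}
\partial_s\Phi=\tau(X-N(y))=\tau(Y-N'(y))\ge0,\qquad\partial_s^2\Phi=2\tau(X-X^2)>0.
\end{equation}
Also $\Phi(0,s)=o(|s|)$. Completing the square in \eqref{decay} gives $\|A(y)\|\le Ce^{|y|^2/(2\pi\beta)}$. Therefore, for $s\le0$,
\begin{equation}\label{growth}
\Phi(y,s)=\tfrac12\,\tau\big((I-N(y))\log(A^\ast A+\epsilon^2)\big)\le\frac{r|y|^2}{2\pi\beta}+C.
\end{equation}

Fix $0<\beta'<\beta$. By \eqref{growth}, the maximum
$$\Psi(s)=\max_{y\in\R^2}\Big(\Phi(y,s)-\frac{r|y|^2}{2\pi\beta'}\Big),\qquad s\le0,$$
is attained at some point $y_s$.

\begin{lem}\label{lem:limit}
Let $s_j\to-\infty$, $X_j=X(y_{s_j},s_j)$ and $Y_j=Y(y_{s_j},s_j)$. Then
$$\E(X_j)+\E(Y_j)\le\frac{2r}{\pi\beta'}.$$
Along a subsequence, $X_j$ and $Y_j$ converge in $\|\cdot\|_2$ to projections of trace $1-r$.
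\end{lem}

\begin{proof}
At a point of maximum we have $\Delta_y\Phi\le2r/(\pi\beta')$, so the energy bound follows from Lemma \ref{lem:convex}. The function $\Psi$ is convex and nondecreasing, and $\Psi(s)\ge\Phi(0,s)=o(|s|)$. Hence $\Psi(s+1)-\Psi(s)\to0$ as $s\to-\infty$. By convexity in $s$,
$$0\le\partial_s\Phi(y_s,s)\le\Phi(y_s,s+1)-\Phi(y_s,s)\le\Psi(s+1)-\Psi(s).$$
The operators $X_j-N(y_{s_j})$ and $Y_j-N'(y_{s_j})$ lie between $0$ and $I$, so by \eqref{ds} they tend to zero in $\|\cdot\|_2$. The energy bound provides convergent subsequences, and their limits are limits of projections of trace $1-r$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main} (1) and (3)]
One of the two limit projections in Lemma \ref{lem:limit} has energy at most $r/(\pi\beta')$. Proposition \ref{prop:quant} then yields an integer $k$ with $r-kv\in\Z$ and $\beta'v|k|\le r$. Only finitely many $k$ can occur as $\beta'\to\beta$, and (1) follows. If $0<r<1$, then $k\neq0$.

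For (3), Lemma \ref{lem:change} and the automorphisms $\alpha_x$ reduce us to the case $v<1$, $\beta=1$ and $c_\gamma=e^{-\pi|\gamma|^2/2}=(\phi_0,W(\gamma)\phi_0)$. Here $r\le v$ by Lemma \ref{lem:rank}, and then $r\ge v$ by (1).
\end{proof}

\subsection{The case of equality}
Let $\beta v=r<1$. Then $|k|=1$ in (1), so $r=|v-j|$ for some integer $j$. By Lemma \ref{lem:change} we may assume that
\begin{equation}\label{normal}
\beta=1,\qquad r=v<1.
\end{equation}
We first show that the kernel projection has the least possible energy.

\begin{prop}\label{prop:minimal}
Under \eqref{normal} we have $\E(N_c)=v/\pi$.
\end{prop}

\begin{proof}
Let $\Phi_\infty(y)$ be the decreasing limit of $\Phi(y,s)$ as $s\to-\infty$. We begin by proving that it is finite. Fix $\beta'<1$ such that $\frac{2v}\pi(\frac1{\beta'}-1)<1/(64C_0)$. Take any sequence $s_j\to-\infty$ and pass to the subsequence in Lemma \ref{lem:limit}, with $X_j\to N$. Both limit projections have energy at least $v/\pi$. As $\delta_lX_j\to\delta_lN$ weakly,
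$$\limsup\E(X_j-N)=\limsup\E(X_j)-\E(N)\le\frac{2v}{\pi\beta'}-\frac{2v}\pi.$$
So Lemma \ref{lem:stable} applies. In view of \eqref{ds}, it says that $\partial_s\Phi\le C\partial_s^2\Phi$ at $(y_{s_j},s_j)$ for large $j$, with $C$ independent of the sequence. Hence this inequality holds at $(y_s,s)$ for all $s$ below some $s_0<0$.

Up to a constant, $\Phi(y_s,\cdot)$ touches the convex function $\Psi$ from below at $s$. Thus $\Psi'=\partial_s\Phi$ and $\Psi''\ge\partial_s^2\Phi$ for almost every $s$, and so $\Psi'\le C\Psi''$ almost everywhere below $s_0$. Integrating, we get $\Psi(s_0)-\Psi(s)\le C\Psi'(s_0+)$. So $\Psi$ is bounded below, and by \eqref{growth} the points $y_s$ remain bounded. Since $\Phi$ increases with $s$, any limit point $y_\ast$ of the $y_s$ satisfies $\Phi_\infty(y_\ast)\ge\inf\Psi$. Being convex, $\Phi_\infty$ is therefore finite everywhere, and the convergence to it is locally uniform.

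By Lemma \ref{lem:convex} and lower semicontinuity,
$$\liminf_{s\to-\infty}\Delta_y\Phi(y,s)\ge\E(N(y))+\E(N'(y))\ge\frac{2v}\pi.$$
By Fatou's lemma, the distribution $\Delta\Phi_\infty$ dominates the middle term. Hence $\Phi_\infty(y)-v|y|^2/(2\pi)$ is subharmonic on $\R^2$. It is bounded above by \eqref{growth}, so it is constant. It follows that $\E(N(y))=v/\pi$ for almost every $y$.

Finally, take such points $y_j\to0$. A subsequence of $N(y_j)$ converges to a projection $N$ of trace $1-v$ and energy at most $v/\pi$. As $A(y_j)\to A_c$ in norm, we have $A_cN=0$. Comparing traces gives $N=N_c$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main} (2)]
Assume \eqref{normal} and write $c_\gamma=b_\gamma e^{-\pi|\gamma|^2/2}$ with $b\in\ell^\infty(\Gamma)$. Put $N=N_c$. Let $G$ be the operator corresponding to $b\equiv1$, and let $N_0$ be its kernel projection. By (3) and Proposition \ref{prop:minimal}, both $N$ and $N_0$ have trace $1-v$ and energy $v/\pi$. Their Chern numbers are therefore $\pm1$.

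By \eqref{matrix}, the matrix of $G$ is $e^{-\pi|\mu|^2/2}e^{\pi\mu\bar\nu}e^{-\pi|\nu|^2/2}$. This is the Gram matrix of the normalised reproducing kernels of the Fock space. Hence
$$\ker G=\{\xi\in\ell^2(\Gamma):H_\xi\equiv0\},\qquad H_\xi(w)=\sum_\nu\xi_\nu\,e^{-\frac\pi2|\nu|^2+\pi w\bar\nu}.$$
Since $\partial_-U_\gamma=i\bar\gamma U_\gamma$, we have
$$\big((\partial_-G)\xi\big)_\mu=ie^{-\pi|\mu|^2/2}\big(\bar\mu H_\xi(\mu)-H_\xi'(\mu)/\pi\big).$$
So $(\partial_-G)N_0=0$. Differentiating $GN_0=0$ now gives $G(\partial_-N_0)N_0=0$, that is, $(I-N_0)(\partial_-N_0)N_0=0$. By \eqref{bogo}, $k(N_0)=-1$.

As $N$ and $N_0$ have the same trace, $(k(N)+1)v$ is an integer. Thus $k(N)=-1$, except possibly when $v=1/2$. In that case we may apply Lemma \ref{lem:change} once more, with $Tz=\bar z$. This interchanges $\partial_+$ and $\partial_-$, and it amounts to using the other integer $j$ with $|v-j|=1/2$ in the reduction to \eqref{normal}. So we can assume that $k(N)=-1$, and then \eqref{bogo} gives
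$$(I-N)(\partial_-N)N=0.$$

If $Z$ is smooth and $ZN=0$, it follows that
$$(\partial_-Z)N=-Z(\partial_-N)N=-Z(I-N)(\partial_-N)N=0.$$
By induction $(\partial_-^lA_c)N=0$ for every $l\ge0$. Multiply by $w^l/l!$, sum over $l$, and use \eqref{matrix}. For $\xi\in\ker A_c$ we obtain
$$\sum_\nu b_{\mu-\nu}\,\xi_\nu\,e^{-\frac\pi2|\nu|^2+(\pi\mu-iw)\bar\nu}=0,\qquad w\in\C,\ \mu\in\Gamma.$$
This says that multiplication by any translate of $\check b_\nu=b_{-\nu}$ maps $\ker A_c$ into $\ker G$. The same is then true of every sequence in the weak$^\ast$ closed span $\mathcal V\subset\ell^\infty(\Gamma)$ of these translates.

By Beurling's theorem, $\mathcal V$ contains a character of $\Gamma$, and if it contains only one, then $\check b$ is a multiple of it \cite[Section 7.8]{Ru}. If the character $e^{i\langle x,\cdot\rangle}$ lies in $\mathcal V$, then $\alpha_x(N)\le N_0$. The traces agree, so $\alpha_x(N)=N_0$. Two distinct characters in $\mathcal V$ would therefore force $\widehat{N_0}$ to be supported in a proper subgroup of $\Gamma$, and hence in a sublattice of some finite index $m\ge2$. Proposition \ref{prop:quant}, applied to that sublattice, would give $\E(N_0)\ge mv/\pi$, which is false. So $b$ is a multiple of a character. Undoing the change of lattice gives \eqref{extremal}.
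\end{proof}

\subsection{Consequences}

\begin{proof}[\bf Proof of Theorem \ref{thm:plane}]
Put $r_\ast=1-\dist(v,\Z)$, so that $1/2\le r_\ast<1$. Suppose that $\beta v\ge r_\ast$ and that $W(c)$ is not injective. Then $0<r<1$, and the integer in Theorem \ref{thm:main} (1) satisfies $0<|k|\le r/r_\ast<2$. Hence $r$ equals $r_\ast$ or $1-r_\ast$, and $r_\ast\le\beta v\le r\le r_\ast$. This proves the first part and shows that $\beta v=r$ in the second. The second part now follows from Theorem \ref{thm:main} (2) and (3).
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:stft}]
If $c\neq0$, Lemma \ref{lem:rank} and Theorem \ref{thm:main} (1) give $\beta v\le r\le v<1$. So $\beta\le1$. When $\beta=1$ we have $r=v$, and Theorem \ref{thm:main} (2) applies with $|v-j|=v$. This means that $j=0$, or that $j=1$ and $v=1/2$.
\end{proof}

\begin{proof}[\bf Proof of the sharpness in Theorems \ref{thm:hardy} and \ref{thm:riesz}]
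Let $n$ be arbitrary and suppose that the $W(\gamma)$ do not all commute. Choose $\gamma_1,\gamma_2\in\Gamma$ such that $v=\omega(\gamma_1,\gamma_2)$ is positive and not an integer, and put $\Gamma_1=\Z\gamma_1+\Z\gamma_2$. The operators $U_\gamma$, $\gamma\in\Gamma_1$, leave $\ell^2(\Gamma_1)$ invariant. They act there as they do for a planar lattice of covolume $v$. By Theorem \ref{thm:plane} there is a nonzero $c$ supported in $\Gamma_1$, with $|c_\gamma|\le e^{-a|\gamma|^2}$ for some $a>0$, such that $A_c$ has a kernel. By Lemma \ref{lem:rep}, $W(c)g=0$ for some unit vector $g$. For this window,
$$\Big\|\sum_{|\gamma|\le R}c_\gamma W(\gamma)g\Big\|_2\le\sum_{|\gamma|>R}|c_\gamma|\le Ce^{-aR^2/2},$$
while $\sum_{|\gamma|\le R}|c_\gamma|$ tends to $\|c\|_1>0$.
\end{proof}

\end{document}
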